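\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Exponential Convergence of $O(N)$ TBMD for Nanotubes
without a Gap or an Electronic Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The error of the $O(N)$ divide and conquer method is known to fall
exponentially with the buffer size when there is a gap or a positive
electronic temperature. In an ideal metallic nanotube with cold electrons it
falls only as a power. It is proved here that thermal motion of the nuclei
removes both requirements. The model is a tight-binding tube of any chirality
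with $W$ orbitals per layer, whose on-site energies are coupled to classical
nuclear coordinates. In the ensemble sampled by molecular dynamics at ionic
temperature $T$, including the reaction of the electrons on the nuclei, a
buffer of $b$ layers gives the density matrix and the forces with a mean-square
error that decays as $e^{-b/\xi}$. The length $\xi$ is at most of order
$W^3/T^2$, up to logarithms. It is independent of the tube length, the filling
and the electronic temperature, which may be zero. Fixed electron number and
Langevin trajectories are also treated.
\end{abstract}

\maketitle

\section{Introduction}

Single-walled carbon nanotubes (SWNTs) are of interest for electronic devices
because one material supplies both metals and semiconductors, according to
the way the sheet is rolled \cite{saito}. Tight binding molecular dynamics
(TBMD) follows such tubes at finite temperature, with forces computed from the
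electronic structure at each step. Full diagonalization costs $O(N^3)$. The
divide and conquer (DAC) method of Yang \cite{yang,yanglee} lowers this to
$O(N)$ by diagonalizing small subsystems, each surrounded by a buffer. It rests
on the nearsightedness of electrons \cite{kohn}.

Dereli and \"Ozdo\u{g}an \cite{dereli} applied DAC to the metallic $(10,10)$
and the semiconducting $(17,0)$ tube. They identified the buffer size and the
electronic temperature $T_e$ as the parameters that control its accuracy, and
chose the buffer by comparing with $O(N^3)$ energies of static tubes. For
$k_BT_e$ between $10^{-6}$ and $0.1$~eV they found only a slight effect on these
energies. They cautioned that the effect might be larger once the atoms move,
and advised setting $T_e$ to room temperature.

Later theory gives exponential accuracy in two situations. The first is a gap
at the Fermi level. Chen and Lu \cite{chenlu} proved exponential convergence of
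DAC when the system and the subsystem both have one. The second is $T_e>0$,
for which the density matrix and the site energies are exponentially local
\cite{benzi,chenortner,thomas}. The decay length in a metal then grows as
$1/T_e$, and at $T_e=0$ the decay is algebraic \cite{goedecker,arias}. Solvers
such as selected inversion \cite{lin} avoid this loss in a tube, but they use
the whole Hamiltonian for every force.

The objective of this paper is to prove exponential convergence of DAC with
neither a gap nor an electronic temperature. This is impossible for every
configuration. We prove it for the thermal configurations that TBMD visits,
with a decay length polynomial in the diameter and in $1/T$.

The mechanism is Anderson localization by the thermal displacements. Disorder
is known to help $O(N)$ methods \cite{kohn,sacksteder}, and localization implies
decay of the Fermi projection \cite{aizgraf}. Localization by thermally
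distributed classical variables has been studied numerically \cite{antipov}.
The theorems for weakly disordered strips and band matrices
\cite{kls,bourgain,bgv,schenker,drogin}, however, assume independent disorder,
and the criteria of Ref.~\cite{am} for dependent potentials need strong disorder
or extreme energies. In TBMD the displacements are coupled through the
electronic energy. For a metal at $T_e=0$ this coupling is nonanalytic and has
no known finite range. Its range is in fact the quantity to be estimated. We
break this circle by using only that the electronic energy is concave in the
Hamiltonian.

Several tools are borrowed. These are the Wegner estimate \cite{wegner},
fractional moments \cite{am}, and the factorization of the Green function used
by Schenker \cite{schenker}. Shifts of the Mermin--Wagner type were applied to
band matrices in Refs.~\cite{cpss,drogin}, and complex shifts go back to
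Ref.~\cite{mcbryan}. The functional in Eq.~(\ref{L}) is the one that defines the
conformal barycenter \cite{douady}.

\section{The Method}

The tube is cut along its axis into $n$ layers, each with at least one and at
most $W$ orthonormal orbitals. The orbitals are labeled $x,y$, their total
number is $N$, and $\Pi_j$ projects on layer $j$. The nuclei are classical.
There is one real coordinate $u_x$ for each orbital, and $q$ denotes all other
coordinates. The Hamiltonian is
\begin{equation}
H(u,q)=H_0(q)+\sum_x v_x\ket{x}\bra{x},\qquad v_x=g\,u_x ,
\label{H}
\end{equation}
where $g\ne0$ is a deformation potential of Holstein type
\cite{holstein,suzuura}. The matrix $H_0(q)$ is real symmetric and couples only
equal or adjacent layers, with $\|\Pi_{j+1}H_0\Pi_j\|\le t$ for all allowed $q$.
We take $t$ as the unit of energy. Otherwise $H_0$ is arbitrary, so it may
describe any chirality, strain or defect, and any distance dependence of the
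hoppings. In the $\pi$-band model of a SWNT there is one $u_x$ per atom and $W$
is proportional to the diameter.

The repulsive and elastic energy $U(u,q)$ is assumed to have stiffness at most
$K$ in $u$:
\begin{equation}
U(u+a,q)+U(u-a,q)-2U(u,q)\le K|a|^2 \quad\text{for all }u,a,q .
\label{U}
\end{equation}
With $S$ the fermionic entropy, the electronic free energy at chemical potential
$\mu$ is
\begin{equation}
\Omega(H)=\min_{0\le\rho\le1}\left\{2\tr[\rho(H-\mu)]-T_eS(\rho)\right\}.
\label{Omega}
\end{equation}
At fixed electron number $N_e$, the term in $\mu$ is replaced by the constraint
$2\tr\rho=N_e$. In both cases the minimum is attained at $\rho=f(H)$, where $f$
is a Fermi function. At $T_e=0$ it is a step, whose value at the Fermi level
may be fractional. Exact TBMD at ionic temperature $T>0$ samples the
distribution
\begin{equation}
\text{const}\times\exp\{-[U(u,q)+\Omega(H(u,q))]/k_BT\}\,du\,dq ,
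\label{gibbs}
\end{equation}
which we assume normalizable. Averages over it are written
$\langle\cdots\rangle$. Two numbers will enter the bounds:
\begin{equation}
\sigma=\min\{1,\,|g|(k_BT/K)^{1/2}\},\qquad
\bar h=\max_x\big\langle\|H\ket{x}\|^2\big\rangle^{1/2}.
\end{equation}
The first is the thermal amplitude of an on-site energy. The second is bounded
independently of $n$ and $T_e$ in the usual case $U=K|u|^2/2+U_0(q)$ with
bounded $H_0$. Indeed, integration by parts then gives
$K\langle u_x^2\rangle\le k_BT+2|g|\langle|u_x|\rangle$.

The subsystem of layer $\alpha$ consists of the layers within distance $b\ge1$
of it. Its Hamiltonian $H_\alpha$ is the corresponding principal block of $H$.
The ends of the tube may be open, or joined periodically with $n\ge2b+3$. For
$x$ in layer $\alpha$, DAC replaces the column $f(H)\ket x$ of the density matrix
by $\tilde f(H_\alpha)\ket x$. At fixed $\mu$ one has $\tilde f=f$. At fixed $N_e$,
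$\tilde f$ is the Fermi function with the same $T_e$ and a chemical potential
chosen so that
\begin{equation}
2\sum_x\bra{x}\tilde f(H_\alpha)\ket{x}=N_e .
\label{count}
\end{equation}
Here and below, $\alpha$ is the layer of $x$. The DAC force on a coordinate $Q$ is
\begin{equation}
F^b_Q=-\partial_QU-2\sum_x\bra{x}(\partial_QH)\tilde f(H_\alpha)\ket{x}.
\label{force}
\end{equation}
Since $\partial_QH$ is symmetric, this is the prescription of
Refs.~\cite{yanglee,dereli}, with weight $1/2$ for core--buffer matrix elements.
The band energy is obtained in the same way. We measure the error by the norm
of the whole column,
\begin{equation}
\delta_x=\big\|f(H)\ket x-\tilde f(H_\alpha)\ket x\big\| .
\end{equation}

\section{Results and Discussion}

The main result gives the dependence of the error on the buffer size. The
letters $C$ and $C_0$ denote absolute constants.

\begin{theorem}
Let $\Lambda=\ln[(2W)^{3/2}/\sigma]$ and $\xi=C_0W^3\sigma^{-4}\Lambda^5$. The
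following hold for every $n$, $b$ and $T_e\ge0$.

(a) At any fixed $\mu$, every orbital satisfies
\begin{equation}
\langle\delta_x^2\rangle\le \epsilon_b\equiv C(1+\bar h)\,\xi^2e^{-b/\xi}.
\label{main}
\end{equation}

(b) At any fixed $N_e$,
\begin{equation}
\frac1N\sum_x\langle\delta_x^2\rangle\le\epsilon_b+\frac{CWb}{N}.
\label{mainb}
\end{equation}
\end{theorem}

The last term in Eq.~(\ref{mainb}) vanishes for long tubes. The proof has three
parts. We first isolate the property of the ensemble that is needed. We then
show that the Green function decays along the tube, and finally convert this
decay into a bound on $\delta_x$.

\medskip
\emph{The thermal ensemble.} Call a positive probability density $p$
\emph{spread} if
\begin{equation}
p(v+a)\,p(v-a)\ge e^{-|a|^2/\sigma^2}p(v)^2\quad\text{for all }v,a .
\label{spread}
\end{equation}
No independence or mixing is implied. We write $\EE$ and $\PP$ for expectation
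and probability under $p$, and $\partial_x=\partial/\partial v_x$. The diagonal
matrix with entries $v_x$ is also denoted by $v$.

\begin{lemma}
For fixed $q$, the distribution of $v$ in Eq.~(\ref{gibbs}) is spread. Every
spread density has the following properties.

(i) Its conditional densities on affine subspaces, its marginals, and its
convolutions with probability measures are spread.

(ii) In one dimension, $p\le(2\pi\sigma^2)^{-1/2}$.

(iii) $\|\sqrt{p(\cdot-a)}-\sqrt p\,\|_{L^2}\le|a|/2\sigma$.

(iv) For a fixed real symmetric matrix $h$ and a set $S$ of $d$ orbitals,
$\PP\{\|\Pi_S(h+v)^{-1}\Pi_S\|>\lambda\}\le d^{3/2}/\sigma\lambda$.

(v) If $F$ and $Y_x$ are smooth complex functions, bounded together with their
first derivatives, then
\begin{equation}
\Big|\EE\sum_xY_x\partial_xF\Big|^2\le\EE|F|^2\;
\EE\Big[\sigma^{-2}\sum_x|Y_x|^2+\sum_{x,y}|\partial_yY_x||\partial_xY_y|\Big].
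\label{stein}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} By Eq.~(\ref{Omega}), $\Omega$ is a minimum of affine
functions of $v$. It is therefore concave for every $T_e\ge0$, with or without
the constraint. Together with Eq.~(\ref{U}) this gives Eq.~(\ref{spread}).

In (i), the claim for conditional densities is immediate. For the other two,
integrate the square root of Eq.~(\ref{spread}) and apply the Cauchy--Schwarz
inequality. Integrating the same square root over $a$ gives (ii). Integrating
it over $v$, with $a/2$ in place of $a$, gives
$\int\sqrt{p(v-a)p(v)}\,dv\ge e^{-|a|^2/8\sigma^2}$, and hence (iii).

For (iv), write $v=v^\perp+\tau 1_S$, where $1_S$ is the indicator vector of $S$.
Given $v^\perp$, the density of $\tau$ is at most $(d/2\pi\sigma^2)^{1/2}$. By the
Schur complement formula the block is $(h_S+\tau)^{-1}$, with $h_S$ real
symmetric and independent of $\tau$. Its norm exceeds $\lambda$ on a set of
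$\tau$ of length at most $2d/\lambda$.

For (v), first let $p=e^{-\Phi}$ be smooth and $Y$ compactly supported. Put
$\mathcal D=\sum_x(Y_x\partial_x\Phi-\partial_xY_x)$. Integration by parts gives
$\EE\sum_xY_x\partial_xF=\EE F\mathcal D$ and the standard divergence identity
\[
\EE|\mathcal D|^2=\EE\sum_{x,y}\big(Y_x\bar Y_y\,\partial_x\partial_y\Phi
+\partial_yY_x\,\partial_x\bar Y_y\big).
\]
The Hessian of $\Phi$ is at most $\sigma^{-2}$, so Eq.~(\ref{stein}) follows by
Cauchy--Schwarz. In general, convolve $p$ with a narrow Gaussian and multiply
$Y$ by a wide smooth cutoff. All integrands in Eq.~(\ref{stein}) are bounded, so
both regularizations can be removed. \eop

\emph{Decay along the tube.} In the next lemma the diagonal blocks of $h$ are
unrestricted. They can therefore contain the energy and any real boundary
self-energy.

\begin{lemma}
There is an integer $L\le CW^3\sigma^{-4}\Lambda^5$, depending only on $W$ and
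$\sigma$, with the following property. Let $h$ be real symmetric and block
tridiagonal on layers $1,\dots,j$, with off-diagonal blocks of norm at most $1$.
Let $v$ be spread, and let $e$ be a real unit vector in layer $1$. Then
$X_j=\|\Pi_j(h+v)^{-1}e\|$ satisfies
\begin{equation}
\EE X_j^s\le1.1\,\exp(-j/25L),\qquad s=1/(100\Lambda).
\end{equation}
\end{lemma}

\noindent\emph{Proof.} The idea is to attach a one-channel lead to $e$. A block
of layers with thermal disorder cannot be a perfect absorber for this lead, so
it influences the reflection amplitude. Revealing the blocks one at a time then
forces the transmitted flux to become small.

Note that $\Lambda\ge1$. Set $D=100\Lambda$ and
\[
r_0=\frac1{11}\Big(\frac{\sigma}{DW}\Big)^{1/2},\quad
\ell=\Big\lceil\frac{110^2D^3W^2}{\sigma^3}\Big\rceil,\quad
\varepsilon=\frac D\ell,\quad c_0=\frac{r_0^2}{16},\quad
k_*=\Big\lceil\frac{3\cdot10^4\Lambda}{c_0}\Big\rceil .
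\]
Let $L=k_*\ell+2$, which has the stated size. These choices give
\begin{equation}
\varepsilon\le\frac\sigma2,\qquad
\frac{\varepsilon\sqrt{\ell W}}{\sigma}\le\frac{r_0}{10},\qquad
\frac{e^{-D/2}}{2\varepsilon}\le\frac{r_0}{10}.
\label{par}
\end{equation}
The last inequality follows from
$110^3(DW)^{5/2}\sigma^{-7/2}\le e^{26+6\Lambda}\le e^{D/2}$.

Until Step 5 take $j=L$. Divide layers $2,\dots,L-1$ into $k_*$ blocks of $\ell$
layers each. Let $\mathcal F_k$ be generated by the values of $v$ in layer $1$
and in the first $k$ blocks.

\medskip
\emph{Step 1. The reflection amplitude.} Let $A=h+v-i\Gamma$, where $\Gamma\ge0$
is diagonal and vanishes on layer $1$. This matrix is invertible for almost
every $v$. A null vector must vanish wherever $\Gamma>0$. Thus, on a block where
$\Gamma>0$, the values of $v$ and $\Gamma$ do not affect invertibility. For
$\zeta$ with $\omega=\im\zeta>0$, define
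\begin{equation}
m=e^TA^{-1}e,\qquad r=\frac{m-\zeta}{m-\bar\zeta},\qquad
\psi=\frac{\sqrt{2\omega}\,A^{-1}e}{m-\bar\zeta},\qquad
\mathcal G=\Big(A-\frac{ee^T}{\bar\zeta}\Big)^{-1}.
\end{equation}
We have $\im m=(A^{-1}e)^\dagger\Gamma A^{-1}e\ge0$, so $|r|\le1$. Also
$\psi=-\sqrt{2\omega}\,\mathcal Ge/\bar\zeta$, and the lead term in $\mathcal G$
only adds absorption. The resolvent identity now gives
\begin{equation}
1-|r|^2=2\psi^\dagger\Gamma\psi,\quad
\partial_xr=-i\psi_x^2,\quad
\partial_y\psi_x=-\mathcal G_{xy}\psi_y,\quad
\sum_y\Gamma_y|\mathcal G_{xy}|^2\le\im\mathcal G_{xx}.
\label{id}
\end{equation}

In Steps 2 and 3 we fix $\zeta$ and the $k$th block $\mathcal B$, and condition on
$\mathcal F_{k-1}$. The remaining variables are spread. Put
$\|F\|_2=(\EE|F|^2)^{1/2}$ for this conditional distribution.

\medskip
\emph{Step 2. An absorbing block reflects.} Delete the last layer of
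$\mathcal B$ and everything after it. Put $\Gamma=\varepsilon$ on the rest
$\mathcal B'$ of the block, and $\Gamma=0$ elsewhere. Call the resulting amplitude
$R$. It is $\mathcal F_k$-measurable. We claim that
\begin{equation}
\|R\|_2\ge r_0 .
\label{R}
\end{equation}

Apply Eq.~(\ref{stein}) in the variables of $\mathcal B'$, with $F=R$ and
$Y_x=\bar\psi_x^2/(|\psi_x|^2+\kappa)$, $\kappa>0$. The boundedness conditions hold,
because Eq.~(\ref{id}) gives $|\psi_x|^2\le1/2\varepsilon$ and
$|\mathcal G_{xy}|\le1/\varepsilon$ on $\mathcal B'$. Moreover,
\[
|Y_x|\le1,\qquad
|\partial_yY_x|\le\frac{4|\mathcal G_{xy}||\psi_x||\psi_y|}{|\psi_x|^2+\kappa},
\qquad |\partial_yY_x||\partial_xY_y|\le16|\mathcal G_{xy}|^2 .
\]
We can write $\mathcal G_{xx}=1/(v_x-z_x)$, where $\im z_x>0$ and $z_x$ does not
depend on $v_x$. Lemma 1(ii) then gives
$\EE\im\mathcal G_{xx}\le\sqrt{\pi/2}/\sigma$. By the last relation in
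Eq.~(\ref{id}), the bracket in Eq.~(\ref{stein}) has expectation at most
\[
\ell W\left[\sigma^{-2}+21/(\varepsilon\sigma)\right]\le22\,\ell W/(\varepsilon\sigma).
\]
As $\kappa\to0$, the sum $\sum_xY_x\partial_xR$ tends boundedly to
$-i\sum_{x\in\mathcal B'}|\psi_x|^2=-i(1-|R|^2)/2\varepsilon$. Hence
$1-\|R\|_2^2\le10\,\|R\|_2(DW/\sigma)^{1/2}$. Since $\|R\|_2\le1\le DW/\sigma$,
Eq.~(\ref{R}) follows.

\medskip
\emph{Step 3. Removing the absorption from the block.} From now on, $m$ and $r$
refer to all $L$ layers with $\Gamma=\Pi_L$. Let $M=\EE[r\,|\,\mathcal F_k]$. We
claim that, for every $\zeta$ and almost every past,
\begin{equation}
\EE\big[\,|M|^2\,\big|\,\mathcal F_{k-1}\big]\ge c_0 .
\label{M}
\end{equation}

Let $\tilde R$ and $\tilde\psi$ refer to all $L$ layers with
$\Gamma=\Pi_L+\varepsilon\Pi_{\mathcal B}$. We first compare $\tilde R$ with $R$.
Number the layers of $\mathcal B$ from $1$ to $\ell$, and write $\psi_{(i)}$ for the
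part of $\psi$ in layer $i$. In either absorbing system, let $J_i\le1$ be the
part of $2\psi^\dagger\Gamma\psi$ that comes from beyond layer $i$. The vector
$A\psi$ vanishes there. Taking the imaginary part of its scalar product with
$\psi$ over that region gives
\[
J_i\le2\|\psi_{(i)}\|\|\psi_{(i+1)}\|\le\|\psi_{(i)}\|^2+\|\psi_{(i+1)}\|^2
=\frac{J_{i-1}-J_{i+1}}{2\varepsilon}.
\]
Because $J_{i+1}\le J_i$, we obtain $J_i\le(1+2\varepsilon)^{-\lfloor i/2\rfloor}$.
The resolvent identity gives $\tilde R-R=-i\tilde\psi^T\Delta\psi$, where $\Delta$
is the hopping from layer $\ell-1$ to layer $\ell$. Using
$2\varepsilon\|\psi_{(i)}\|^2\le J_{i-1}$ in each system,
\begin{equation}
|\tilde R-R|\le\|\tilde\psi_{(\ell)}\|\|\psi_{(\ell-1)}\|
\le\frac{(1+2\varepsilon)^{-(\ell-3)/2}}{2\varepsilon}
\le\frac{e^{-D/2}}{2\varepsilon}\le\frac{r_0}{10}.
\label{RR}
\end{equation}

Next, $\tau\mapsto r(v+\tau1_{\mathcal B})$ is rational and bounded by $1$ in the
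lower half plane. Its value at $\tau=-i\varepsilon$ is $\tilde R$. By Cauchy's
formula,
\begin{equation}
\tilde R(v)=\int_{\mathbb R} r(v+\tau1_{\mathcal B})\,\chi(\tau)\,d\tau,\qquad
\chi(\tau)=\frac{-1}{2\pi i(\tau+i\varepsilon)}
\Big(\frac{-2i\varepsilon}{\tau-i\varepsilon}\Big)^3 .
\label{cauchy}
\end{equation}
Here $\int|\chi|\,d\tau=2$ and $\int\tau^2|\chi|\,d\tau=2\varepsilon^2$. Let $p_\tau$
and $R_\tau$ be the conditional density and the function $R$, evaluated at
$v-\tau1_{\mathcal B}$. Put $\beta_\tau=\|\sqrt{p_\tau}-\sqrt p\|_{L^2}$. Lemma 1(iii)
and Eq.~(\ref{par}) give
\[
\int|\chi|\,\beta_\tau\,d\tau\le r_0/10,\qquad
\int|\chi|\,\beta_\tau^2\,d\tau\le r_0^2/200 .
\]
The function $R_\tau$ is $\mathcal F_k$-measurable, and
$\|R_\tau\|_2\le\|R\|_2+\beta_\tau$ because $|R|\le1$. Changing variables and
factoring $p_\tau-p$ into $(\sqrt{p_\tau}-\sqrt p)(\sqrt{p_\tau}+\sqrt p)$, we find
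\begin{align*}
\big|\EE[r(v+\tau1_{\mathcal B})\bar R(v)]\big|
&=\Big|\EE[M\bar R_\tau]+\int r\bar R_\tau(p_\tau-p)\,dv\Big|\\
&\le\|M\|_2(\|R\|_2+\beta_\tau)+\beta_\tau(2\|R\|_2+\beta_\tau).
\end{align*}
Integrate this against $|\chi|$ and use Eqs.~(\ref{R}), (\ref{RR}) and
(\ref{cauchy}). The result is
\[
0.9\,\|R\|_2^2\le|\EE\tilde R\bar R|\le2.1\,\|M\|_2\|R\|_2+0.21\,\|R\|_2^2 .
\]
Thus $\|M\|_2\ge r_0/4$, which is Eq.~(\ref{M}).

\medskip
\emph{Step 4. Contraction over $L$ layers.} Let $G=(h+v)^{-1}$, let $S$ consist
of the first and last layers, and put
$X^*=\max\{e^\Lambda,\|\Pi_SG\Pi_S\|\}$. Lemma 1(iv) gives
$\PP\{X^*>\lambda\}\le e^\Lambda/\lambda$. Hence, for a segment of any length,
\begin{equation}
\EE\ln X^*\le2\Lambda,\qquad
\EE(X^*)^s\le\frac{e^{s\Lambda}}{1-s}\le1.021 .
\label{apriori}
\end{equation}
From $A^{-1}=G+iG\Pi_LA^{-1}$ we get $(1-i\Pi_LG\Pi_L)\Pi_LA^{-1}e=\Pi_LGe$. Since
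$\Pi_LG\Pi_L$ is real symmetric and $\im m=\|\Pi_LA^{-1}e\|^2$, it follows that
\begin{equation}
\sqrt{\im m}\le X_L\le(1+X^*)\sqrt{\im m},\qquad |m|\le X^*+(X^*)^2 .
\label{conv}
\end{equation}

Now consider
\begin{equation}
\mathcal L(\zeta)=\ln\frac{|m-\bar\zeta|^2}{\im\zeta}\ \ge\ \ln\im\zeta .
\label{L}
\end{equation}
Equations (\ref{apriori}) and (\ref{conv}) give $\EE\mathcal L(i)\le11\Lambda$. Let
$\zeta'$ be defined by $(\zeta'-\zeta)/(\zeta'-\bar\zeta)=a$, where $|a|\le1/3$.
Then $\im\zeta'\ge\frac12\im\zeta$. With $r$ evaluated at $\zeta$, direct
substitution gives
\begin{equation}
\mathcal L(\zeta')-\mathcal L(\zeta)=\ln\frac{|1-\bar ar|^2}{1-|a|^2}
\le-2\re(\bar ar)+3|a|^2 .
\label{move}
\end{equation}

Let $\theta=e^{-900\Lambda}$ and $\zeta_0=i$. Define $\mathcal F_k$-measurable points
$\zeta_k$ as follows. If $\im\zeta_{k-1}<\theta$, set $\zeta_k=\zeta_{k-1}$. Otherwise
make the move (\ref{move}) from $\zeta_{k-1}$ with $a=M/3$, where
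$M=\EE[r|\mathcal F_k]$ is computed at $\zeta_{k-1}$. Given $\mathcal F_k$, this
move lowers the expectation of $\mathcal L$ by at least $|M|^2/3$. Given
$\mathcal F_{k-1}$, it therefore lowers it by at least $c_0/3$, by Eq.~(\ref{M}).

Write $\omega_*=\im\zeta_{k_*}$. Always $\omega_*\ge\theta/2$, and on the event
$\omega_*\ge\theta$ all $k_*$ moves were made. Thus
$Z=\mathcal L(\zeta_{k_*})+\ln(2/\theta)$ is nonnegative, and
\[
\EE Z\le912\Lambda-10^4\Lambda\,\PP\{\omega_*\ge\theta\}.
\]
This gives $\PP\{\omega_*\ge\theta\}\le0.1$. If $\omega_*<\theta$ and
$\im m>\theta^{1/4}$, then Eq.~(\ref{L}) shows that $Z\ge1350\Lambda$. By Markov's
inequality this has probability at most $0.68$. Therefore
$\PP\{\im m\le\theta^{1/4}\}\ge0.2$.

With probability at least $0.1$, both $\im m\le\theta^{1/4}$ and
$X^*\le10e^\Lambda$ hold. On that event Eq.~(\ref{conv}) gives
$X_L\le e^{-100\Lambda}$, that is, $X_L^s\le e^{-1}$. Always $X_L\le X^*$ and
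$X^*\ge1$, so
\begin{equation}
\EE X_L^s\le1.021-0.1\,(1-e^{-1})\le e^{-1/25}.
\label{contract}
\end{equation}

\emph{Step 5. Iteration.} Let $G_i$ be the inverse of $h+v$ restricted to the
first $i$ layers, and let $X_i=\|\Pi_iG_ie\|$. For $i'>i$, block inversion gives
\[
X_{i'}=\|\Pi_{i'}(h'+v)^{-1}e'\|,\qquad e'=\Pi_{i+1}h\Pi_iG_ie,\qquad\|e'\|\le X_i .
\]
Here $h'$ is $h$ on layers $i+1,\dots,i'$, with the real symmetric self-energy of
the first $i$ layers added to its first diagonal block. Both $h'$ and $e'$
depend only on the values of $v$ in the first $i$ layers. Given these values,
the variables in layers $i+1,\dots,i'$ are spread. By Eq.~(\ref{contract}), each
further group of $L$ layers multiplies $\EE X^s$ by at most $e^{-1/25}$. By
Eq.~(\ref{apriori}), a final shorter group multiplies it by at most $1.021$.
\eop

\emph{The buffer error.} For $0\le f\le1$ write
$\delta_x(f)=\|f(H)\ket x-f(H_\alpha)\ket x\|\le1$. Let
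$G_\alpha(z)=(H_\alpha-z)^{-1}$, and let $\Pi_\partial$ project on those of the layers
$\alpha\pm b$ that exist. Let $d_\alpha(\mu)$ be the distance from $\mu$ to the
spectrum of $H_\alpha$. For $\eta>0$ define $a_x\ge0$ by
\begin{equation}
a_x^2=\frac1{\pi\eta}\int\big\|\Pi_\partial G_\alpha(E+i\eta)\ket x\big\|^2dE .
\end{equation}
This quantity depends neither on $\mu$ nor on $T_e$. The next bound holds for
each configuration, and it involves only the subsystem.

\begin{lemma}
If $f=1$ below $\mu$, $f=0$ above $\mu$, and $0\le f(\mu)\le1$, then
\begin{equation}
\delta_x(f)\le2\sqrt{a_x}+2\min\{1,\eta/d_\alpha(\mu)\}.
\label{det}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} For real $\varphi$ with $|\varphi|\le1$, let $\varphi^\eta$ be
its convolution with the normalized Lorentzian of half-width $\eta$. Then
$\varphi^\eta(H)=\pi^{-1}\int\varphi(E)\im G(E+i\eta)\,dE$, where now
$G(z)=(H-z)^{-1}$. We have $G_\alpha\ket x-G\ket x=G\Delta G_\alpha\ket x$, where
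$\Delta=\Delta\Pi_\partial$ is the hopping out of the subsystem and $\|\Delta\|\le1$.
Take the scalar product with a real unit vector $e$ and use
$\int\|G(E+i\eta)e\|^2dE=\pi/\eta$. By Cauchy--Schwarz,
\begin{equation}
\big\|\varphi^\eta(H)\ket x-\varphi^\eta(H_\alpha)\ket x\big\|\le a_x .
\label{smooth}
\end{equation}

Put $w(\lambda)=\eta^2/[(\lambda-\mu)^2+\eta^2]$. Then
\[
|f-f^\eta|\le\frac1\pi\arctan\frac{\eta}{|\lambda-\mu|}\le\frac{\sqrt w}2,\qquad
w^\eta=\frac{2\eta^2}{(\lambda-\mu)^2+4\eta^2}\ge\frac w2 .
\]
Equation (\ref{smooth}) with $\varphi=w$ gives
$\bra xw(H)\ket x\le2a_x+4\eta^2/d_\alpha^2$. Equation (\ref{smooth}) with $\varphi=f$
then gives
\[
\delta_x(f)\le a_x+\frac{\eta}{2d_\alpha}
+\frac12\Big(2a_x+\frac{4\eta^2}{d_\alpha^2}\Big)^{1/2}.
\]
Combined with $\delta_x(f)\le1$, this proves the lemma. \eop

\noindent\emph{Proof of Theorem 1.} Choose $C_0$ so that $\xi\ge1600L$, and set
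$\eta=e^{-8b/\xi}$. Fix a real energy $E$. Condition on $q$ and on $v$ in the layers
$\alpha-b,\dots,\alpha-1$, and eliminate these layers by a Schur complement. Lemma 2
then applies to layers $\alpha,\dots,\alpha+b$ with $e=\ket x$. Adding the same bound
for the other end gives
\begin{equation}
\big\langle\|\Pi_\partial G_\alpha(E)\ket x\|^s\big\rangle
\le2.2\,e^{-b/25L}\le2.2\,\eta^8 .
\label{fm}
\end{equation}
The vector $\Pi_\partial G_\alpha(z)\ket x$ is rational in $z$, has simple real poles,
and vanishes at infinity. The $s$th power of its norm is subharmonic and is
bounded by the Poisson integral of its boundary values. Hence Eq.~(\ref{fm})
also holds at $E+i\eta$. Since $\|G_\alpha(E+i\eta)\|\le1/\eta$, the second moment
there is at most $2.2\,\eta^6$. We use this bound for $|E|\le\eta^{-3}$.

For larger $|E|$ we drop $\Pi_\partial$. The function
$(\eta/\pi)\|G_\alpha(E+i\eta)\ket x\|^2$ is the local density of states of $H_\alpha$
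convolved with a Lorentzian. By Chebyshev's inequality, its mass on
$|E|>\eta^{-3}$ is at most $4\|H\ket x\|^2\eta^6+2\eta^4$. Altogether,
\begin{equation}
\langle a_x^2\rangle\le4(1+\bar h^2)\eta^2,\qquad
\langle\sqrt{a_x}\rangle\le2(1+\bar h)\sqrt\eta .
\label{ax}
\end{equation}

Any nonincreasing $f$ with values in $[0,1]$ is an average of steps and
constants, because $f=\int_0^1\mathbf 1[f>c]\,dc$. Constants give no error. It is
thus enough to bound the error for steps, and this is why $T_e$ drops out. For a
step at $\mu$, Lemma 3 gives
\begin{equation}
\delta_x(f)\le2\sqrt{a_x}+2\sqrt\eta+2\cdot\mathbf 1[d_\alpha(\mu)<\sqrt\eta].
\label{step}
\end{equation}

(a) A subsystem has at most $d=3bW$ orbitals. By Lemma 1(iv), the indicator in
Eq.~(\ref{step}) has mean at most $d^{3/2}\sqrt\eta/\sigma$. Now
$\sqrt\eta=e^{-4b/\xi}$, $b^{3/2}e^{-b/\xi}\le\xi^{3/2}$ and
$W^{3/2}/\sigma\le\xi^{1/2}$. With Eq.~(\ref{ax}) this gives
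$\langle\delta_x^2\rangle\le\langle\delta_x\rangle\le\epsilon_b$.

(b) Both chemical potentials now depend on the configuration, so a bound uniform
in $\mu$ is needed. Let $\nu$ be the maximum over $\mu$ of the number of layers with
$d_\alpha(\mu)<\sqrt\eta$. Let $\nu_2$ count the ordered pairs of disjoint subsystems
whose spectra come within $2\sqrt\eta$ of each other. A subsystem overlaps at most
$4b+1$ subsystems, itself included. Therefore $\nu(\nu-4b-1)\le\nu_2$, and
$\nu\le4b+1+\sqrt{\nu_2}$. Conditioning on one member of a pair and applying
Lemma 1(iv) to the other gives
$\langle\nu_2\rangle\le2n^2d^{5/2}\sqrt\eta/\sigma$. Summing Eq.~(\ref{step}) over $x$
and averaging over the steps that make up $\tilde f$, we obtain
\begin{equation}
\sum_x\delta_x(\tilde f)\le2\sum_x\sqrt{a_x}+2N\sqrt\eta+2W(4b+1+\sqrt{\nu_2}).
\label{sum}
\end{equation}
Since $n\le N$, $\eta^{1/4}=e^{-2b/\xi}$ and $W^{9/4}\sigma^{-1/2}\le\xi^{3/4}$, the mean
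of the right side is at most $CN(1+\bar h)\xi^2e^{-b/\xi}+10Wb$.

It remains to compare $f$ with $\tilde f$. They are Fermi functions at the same
$T_e$, so their difference has one sign. By Eq.~(\ref{count}),
\[
\tr(f-\tilde f)^2(H)\le|\tr f(H)-\tr\tilde f(H)|
=\Big|\sum_x\bra x\tilde f(H_\alpha)-\tilde f(H)\ket x\Big|\le\sum_x\delta_x(\tilde f).
\]
Consequently
$\sum_x\delta_x^2\le2\sum_x\delta_x(\tilde f)^2+2\tr(f-\tilde f)^2(H)
\le4\sum_x\delta_x(\tilde f)$, and Eq.~(\ref{sum}) completes the proof. \eop

Lemma 3 remains true when $H$ is replaced by any principal block that contains
$H_\alpha$. By the triangle inequality, the theorem therefore also holds for
larger subsystems of any shape. This includes spherical buffers like those of
Ref.~\cite{dereli}, once they contain the layers within distance $b$.

\medskip
\emph{Energy, forces and trajectories.} Take $\mu$ fixed. By Cauchy--Schwarz, the
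mean absolute error of the band energy per orbital is at most
$2\bar h\sqrt{\epsilon_b}$. Suppose that $\sum_x\sup_{u,q}\|(\partial_QH)\ket x\|\le g_1$
for every coordinate $Q$, as holds for smooth hoppings of finite range.
Equation (\ref{force}) then gives
\begin{equation}
\big\langle|F_Q^b-F_Q|^2\big\rangle\le4g_1^2\,\epsilon_b ,
\label{ferr}
\end{equation}
where $F_Q$ is the exact force. Also, $f(H_\alpha)\ket x$ vanishes outside the
subsystem. The sum of $\langle|f(H)_{xy}|^2\rangle$ over all $y$ more than $b$ layers
from $x$ is thus at most $\epsilon_b$. The exact density matrix is exponentially
nearsighted in mean square, even at $T_e=0$.

Equation (\ref{ferr}) also controls whole trajectories. Let $U$ and $H_0$ be smooth,
and let $T_e$ be positive but arbitrarily small, so that the forces are smooth.
Consider Langevin dynamics for $N_Q$ unconstrained coordinates, with mass $m_0$ and
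friction $\gamma$. Assume that the exact dynamics exists for all times. Start both
the exact and the DAC dynamics in thermal equilibrium, Eq.~(\ref{gibbs}) with
Maxwellian velocities. The exact process is then stationary, and the two drifts
differ by a bounded function. By Girsanov's theorem, the relative entropy of the
exact path distribution with respect to the DAC one, over a time $\mathcal T$, is
$\mathcal T\sum_Q\langle|F^b_Q-F_Q|^2\rangle/(4\gamma m_0k_BT)$. By Pinsker's inequality,
the probability of any event concerning the trajectory changes by at most
\begin{equation}
g_1\left(\frac{\mathcal TN_Q\,\epsilon_b}{2\gamma m_0k_BT}\right)^{1/2}.
\end{equation}
A buffer logarithmic in the number of atoms and in the length of the run
therefore suffices, however small $T_e$ is.

\medskip
\emph{Metallic tubes.} The thermal average cannot be dropped. The two bands that
cross at the Fermi level of an ideal armchair tube are those of uniform chains at
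fillings $1/3$ and $2/3$. Take such a chain at $T_e=0$ and filling $1/3$. Each
eigenstate of a subsystem of $2b+1$ sites has weight $0$ or $1/(b+1)$ on the central
site. If $3$ does not divide $b+1$, no level lies at $\mu$, and the DAC occupation is
an integer multiple of $1/(b+1)$. It then misses the value $1/3$ of the infinite
chain by at least $1/[3(b+1)]$. The buffer needed for an accuracy $\delta$ in this
frozen system grows as $1/\delta$. By Theorem 1 it grows only as $\ln(1/\delta)$ at any
$T>0$, for metallic and semiconducting tubes alike.

The scope of the result should be kept in view. The nuclei are classical, and the
on-site coupling in Eq.~(\ref{H}) is essential to the proof. Parametrizations with
constant on-site energies, which are common for four-orbital carbon, are not
covered. The exponents in $\xi$ are not claimed to be optimal, and the constants are
very large. The theorem fixes the asymptotic law of convergence. It does not certify
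the buffers of $5$--$6$~\AA\ used in Ref.~\cite{dereli}, and at ordinary values of $T_e$
the finite-temperature bounds \cite{benzi,chenortner} give a shorter decay length.

\section{Conclusion}

For tight-binding nanotubes with an on-site deformation potential, the $O(N)$
divide and conquer method has been shown to converge exponentially in the buffer
size over the thermal ensemble of the nuclei. Earlier exponential bounds for the
method required a gap or a positive electronic temperature. The present bound
needs neither, and its decay length is at most of order $W^3/T^2$ up to logarithms.
It covers the density matrix, the band energy, the forces and Langevin
trajectories, and it extends to a chemical potential determined by the electron
count. The reaction of the electrons on the nuclei is included exactly, through the
concavity of the electronic energy. The optimal dependence of $\xi$ on $W$ and $T$,
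and the case in which only the hoppings fluctuate, are left open.

\begin{thebibliography}{99}
\bibitem{saito} R. Saito, G. Dresselhaus, and M. S. Dresselhaus,
\emph{Physical Properties of Carbon Nanotubes} (Imperial College Press, London, 1998).
\bibitem{yang} W. Yang, Phys. Rev. Lett. \textbf{66}, 1438 (1991).
\bibitem{yanglee} W. Yang and T.-S. Lee, J. Chem. Phys. \textbf{103}, 5674 (1995).
\bibitem{kohn} W. Kohn, Phys. Rev. Lett. \textbf{76}, 3168 (1996);
E. Prodan and W. Kohn, Proc. Natl. Acad. Sci. USA \textbf{102}, 11635 (2005).
\bibitem{dereli} G. Dereli and C. \"Ozdo\u{g}an, arXiv:cond-mat/0303390.
\bibitem{chenlu} J. Chen and J. Lu, arXiv:1411.0066.
\bibitem{benzi} M. Benzi, P. Boito, and N. Razouk, SIAM Rev. \textbf{55}, 3 (2013).
\bibitem{chenortner} H. Chen and C. Ortner, Multiscale Model. Simul. \textbf{14}, 232 (2016).
\bibitem{thomas} J. Thomas, H. Chen, and C. Ortner, arXiv:2106.12572.
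\bibitem{goedecker} S. Goedecker, Phys. Rev. B \textbf{58}, 3501 (1998).
\bibitem{arias} S. Ismail-Beigi and T. A. Arias, Phys. Rev. Lett. \textbf{82}, 2127 (1999).
\bibitem{lin} L. Lin, J. Lu, L. Ying, R. Car, and W. E,
Commun. Math. Sci. \textbf{7}, 755 (2009).
\bibitem{sacksteder} V. E. Sacksteder, arXiv:cond-mat/0312046.
\bibitem{aizgraf} M. Aizenman and G. M. Graf, J. Phys. A \textbf{31}, 6783 (1998).
\bibitem{antipov} A. E. Antipov, Y. Javanmard, P. Ribeiro, and S. Kirchner,
Phys. Rev. Lett. \textbf{117}, 146601 (2016).
\bibitem{kls} A. Klein, J. Lacroix, and A. Speis, J. Funct. Anal. \textbf{94}, 135 (1990).
\bibitem{bourgain} J. Bourgain, arXiv:1305.0176.
\bibitem{bgv} I. Binder, M. Goldstein, and M. Voda, arXiv:1310.0514.
\bibitem{schenker} J. Schenker, Commun. Math. Phys. \textbf{290}, 1065 (2009).
\bibitem{drogin} R. Drogin, arXiv:2508.05802.
\bibitem{am} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157}, 245 (1993).
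\bibitem{wegner} F. Wegner, Z. Phys. B \textbf{44}, 9 (1981).
\bibitem{cpss} G. Cipolloni, R. Peled, J. Schenker, and J. Shapiro, arXiv:2206.05545.
\bibitem{mcbryan} O. A. McBryan and T. Spencer, Commun. Math. Phys. \textbf{53}, 299 (1977).
\bibitem{douady} A. Douady and C. J. Earle, Acta Math. \textbf{157}, 23 (1986).
\bibitem{holstein} T. Holstein, Ann. Phys. (N.Y.) \textbf{8}, 325 (1959).
\bibitem{suzuura} H. Suzuura and T. Ando, Phys. Rev. B \textbf{65}, 235412 (2002).
\end{thebibliography}

\end{document}
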